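\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Ques}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Df}[Thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\GL}{GL}

\title{On the finite quotients of skew fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a local--global principle for the finite hyperfield quotients of an arbitrary infinite skew field. Modulo a central subgroup which the addition does not detect, the addition is a product of contributions from finitely many valuations and real embeddings. We deduce that every finite quotient of a skew field is assembled by four explicit operations from quotients of finite fields, of $\R$, and of division algebras over local fields. We also exhibit a hyperfield with 61 elements which is a quotient of a skew field but of no field. This answers a question of Le and Lowen.
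\end{abstract}

\maketitle

\section{Introduction and summary of results}

Let $D$ be a skew field and $\Gamma$ a normal subgroup of $D^\times$. The sum of two cosets of $\Gamma$ is a union of cosets, possibly together with $0$, and this makes $D/\Gamma$ a skew hyperfield. Krasner \cite{Kr} asked whether all hyperfields are such quotients, and Massouros \cite{Ma} showed that they are not. Baker and Jin \cite{BJ} conjectured that almost no finite hyperfield is a quotient, and Le and Lowen \cite{LL} proved this.

The only property of infinite skew fields used in that proof is the theorem of Bergelson--Shapiro \cite{BS} and Turnwald \cite{Tu} that $\Gamma-\Gamma=D$ when $\Gamma$ has finite index. This shows that quotients are rare, but it says little about what they are. Le and Lowen ask what happens on non-abelian groups, such as simple and symmetric groups, and they pose the following problem.

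\begin{Ques}[{\cite[Question 5.1]{LL}}]\label{ques}
Must a commutative hyperfield which is a quotient of a skew field be a quotient of a field? What if it is finite?
\end{Ques}

In this paper we describe the finite quotients of all skew fields. No assumption is made on the dimension over the center.

A \emph{character} of $D$ is a homomorphism $\chi$ from $D^\times$ onto a finite group $G$, which need not be abelian. The skew hyperfield $D/\ker\chi$ is determined by $G$, the element $\chi(-1)$, and the \emph{nullset}
\[
N(\chi)=\{(\chi(x),\chi(y),\chi(z)) \mid x,y,z\in D^\times,\ x+y+z=0\}\subseteq G^3 .
\]
The \emph{radical} of $\chi$ is
\[
S=\{s\in G\mid (as,b,c)\in N(\chi)\text{ for all }(a,b,c)\in N(\chi)\}.
\]
For infinite $D$ this is a central subgroup, and $N(\chi)$ is the full preimage of the nullset of the induced character $\bar\chi\colon D^\times\to G/S$ (Lemma \ref{lm:radical}). A \emph{place} of $D$ is a topology defined by a nontrivial valuation or by an embedding into $\R$. Valuations are always homomorphisms onto ordered groups. Our main result is the following.

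\begin{Thm}\label{thm:main}
Let $\chi\colon D^\times\to G$ be a character of an infinite skew field, with radical $S$. There are distinct places $v_1,\dots,v_r$ of $D$, where $r\ge0$, and nontrivial characters $\chi_i\colon D^\times\to G_i\subseteq G/S$, such that $\chi_i$ is continuous for $v_i$, the groups $G_i$ and $G_j$ commute elementwise for $i\ne j$, and
\[
\bar\chi=\chi_1\cdots\chi_r,\qquad N(\bar\chi)=N(\chi_1)\cdots N(\chi_r).
\]
\end{Thm}

The last product is taken in the group $(G/S)^3$. By continuity, each factor may be computed in the corresponding completion of $D$. So every obstruction to solving $x+y+z=0$ in prescribed cosets is local. In particular we get a congruence subgroup theorem.

\begin{Cor}\label{cor:congruence}
Let $\Gamma$ be a normal subgroup of finite index in $D^\times$, with $D$ infinite. If the sum of some two cosets of $\Gamma$ misses a nonzero element, then $\Gamma$ lies in a proper subgroup which is open in the topology generated by finitely many places.
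\end{Cor}

Theorem \ref{thm:main} can be applied again to residue skew fields. This leads to a structure theorem, whose operations are given in Definition \ref{df:operations}. Call a finite skew hyperfield \emph{basic} if it is the quotient, by an open subgroup, of a finite field, of $\R$, or of a finite-dimensional division algebra over a non-archimedean local field.

\begin{Thm}\label{thm:structure}
Every finite quotient of a skew field is obtained from basic ones by finitely many inflations, products, tame extensions and ramified extensions.
\end{Thm}

\begin{Cor}\label{cor:simple}
Let $G$ be a non-abelian finite simple group, or a symmetric group of degree at least $5$. Exactly one skew hyperfield on $G$ is a quotient of a skew field. In it, $a\boxplus b=\{a,b\}$ for distinct $a,b\in G$, and $a\boxplus a=G\cup\{0\}$.
\end{Cor}

Theorem \ref{thm:structure} suggests testing Question \ref{ques} on local division algebras. Both parts of the question have a negative answer.

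\begin{Thm}\label{thm:example}
The quaternion division algebra over $\F_4((t))$ has a commutative quotient hyperfield with $61$ elements which is not a quotient of any field.
\end{Thm}

The closest earlier results are of two kinds. For finite-dimensional division algebras over suitable fields, Rapinchuk--Segev \cite{RS}, Rapinchuk--Segev--Seitz \cite{RSS} and Efrat--Rapinchuk--Segev \cite{ERS} prove that $\Gamma$ is open for a valuation, under diameter conditions on a graph attached to $G$. For fields, Pstr\k{a}gowski's recent proof of the Elementary Type Conjecture constructs a valuation for the characters that come from indecomposable summands of Milnor $K$-theory modulo a prime \cite[Theorem 2.1]{Ps}. We start from the same neighborhoods of zero as he does, which go back to Koenigsmann, and like him we use Turnwald's lemma. Our rings of infinitesimals are modeled on those in the model theory of topological fields, especially in Johnson's work \cite{Jo}.

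Two difficulties have no commutative counterpart. First, a completion of $D$ may be a matrix ring. Second, the theorem of Kowalsky--D\"urbaum \cite{KD}, by which a V-topology on a field comes from a valuation or an absolute value, is not available. One must allow for valuation rings that are far from being stable under conjugation, such as those which Dubrovin built from the universal cover of $\mathrm{SL}_2(\R)$ (see \cite{BD}). We show that neither phenomenon imposes any condition on a finite quotient.

\subsection*{Overview of the paper}
Section \ref{sec:prelim} contains the definitions and the Ramsey-theoretic input. In Section \ref{sec:ring} we decompose a character along finitely many V-topologies. In Section \ref{sec:val} we show that only places can contribute. The results above are proved in Section \ref{sec:proofs}, and Section \ref{sec:beyond} records what remains open.

\section{Characters, nullsets and places}\label{sec:prelim}

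We put $\chi(0)=0$ and $\epsilon=\chi(-1)$, and we call $\chi(x)$ the \emph{color} of $x$. Since $1+xy$ and $1+yx$ are conjugate,
\begin{equation}\label{eq:swap}
\chi(1+xy)=1\iff\chi(1+yx)=1 .
\end{equation}
Let $\Deg(G)$ be the set of all permutations of the triples $(g,\epsilon g,h)$ with $g,h\in G$. In the next three lemmas $D$ is infinite. The first two are essentially in \cite{Tu}.

\begin{Lm}\label{lm:gallai}
For every finite $A\subseteq D$ and every $m$, there is a finite $\Phi\subseteq D$ such that each $m$-coloring of $\Phi$ has a monochromatic subset $b+cA$ with $c\neq0$.
\end{Lm}
\begin{proof}
By the Hales--Jewett theorem \cite{HJ}, for some $n$ each $m$-coloring of $A^n$ has a monochromatic combinatorial line. Choose $c_1,\dots,c_n\in D$ with no vanishing nonempty subsum, and let $\Phi$ be the image of $A^n$ under $(a_i)\mapsto\sum c_ia_i$.
\end{proof}

\begin{Lm}\label{lm:turnwald}
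Let $\chi$ be a character and let $A\subseteq D$ be finite and nonempty.
\begin{enumerate}[\upshape(i)]
\item Infinitely many $u\in D^\times$ satisfy $\chi(1+au)=1$ for all $a\in A$.
\item For each $g\in G$, infinitely many $b\in D$ satisfy $\chi(b+A)=\{g\}$.
\item $\Deg(G)\subseteq N(\chi)$.
\end{enumerate}
\end{Lm}
\begin{proof}
We may assume $0,1\in A$. If $\chi$ is constant on $b+cA$, then $b\ne0$, and $u=b^{-1}c$ satisfies the condition in (i) by \eqref{eq:swap}. Adjoining $-u^{-1}$ to $A$ and repeating gives infinitely many solutions.

For (ii), apply (i) to $C^{-1}A$, where $C$ is a set of coset representatives for $\ker\chi$. Then $\chi(cu^{-1}+a)=\chi(c)\chi(u)^{-1}$ for all $c\in C$ and $a\in A$, and we choose $c$ to make this equal to $g$. For (iii), apply (ii) to the sets $\{0,a\}$.
\end{proof}

\begin{Lm}\label{lm:radical}
The radical $S$ is a central subgroup of $G$, the set $N(\chi)$ is the preimage of $N(\bar\chi)$, and $\bar\chi$ has trivial radical.
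\end{Lm}
\begin{proof}
The finite set $S$ is closed under multiplication, so it is a subgroup. By symmetry $N(\chi)S^3=N(\chi)$. If $(1,a,b)\in N(\chi)$, then $a$ and $b$ commute, being the colors of some $x$ and $-1-x$. Every $a\in G$ occurs in such a triple, and for $s\in S$ it commutes with both $b$ and $bs$. Hence $S$ is central, and the other assertions follow.
\end{proof}

A subset of $D$ is \emph{invariant} if it is stable under conjugation by $D^\times$. A subring $O$ is \emph{total} if it contains $x$ or $x^{-1}$ for every $x\ne0$. A total subring is local, and its residue ring is a skew field. The rings of valuations are exactly the invariant total subrings.

In a topological ring, a set $B$ is \emph{bounded} if for every neighborhood $W$ of $0$ there is another, $W'$, with $BW'\cup W'B\subseteq W$. Finite unions, sums and products of bounded sets are bounded. A \emph{V-topology} on $D$ is a non-discrete Hausdorff ring topology in which $(D\setminus W)^{-1}$ is bounded for every neighborhood $W$ of $0$.

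As in \cite{LL}, a finite \emph{skew pasture} is a triple $(G,\epsilon,N)$, where $G$ is a finite group, $\epsilon$ is central with $\epsilon^2=1$, and the nullset $N\subseteq G^3$ is stable under permutations and under left and right multiplication by $G$. We identify a skew hyperfield with its skew pasture.

\begin{Df}\label{df:operations}
We use four ways of building a skew pasture $(G,\epsilon,N)$ from others.
\begin{enumerate}[(a)]
\item \emph{Inflation.} $N$ is the preimage of a nullset on a quotient of $G$ by a central subgroup.
\item \emph{Product.} $G$ is generated by $r\ge2$ nontrivial subgroups $G_i$ which commute with one another elementwise, and $N=N_1\cdots N_r$ for nullsets $N_i$ on $G_i$.
\item \emph{Tame extension.} $N$ is the smallest nullset containing $\Deg(G)$ and a given nullset $N_0$ on a normal subgroup $G_0$.
\item \emph{Ramified extension.} We are given normal subgroups $G_0\supseteq G_1\supseteq\cdots$ of $G$, eventually trivial, with $G_1$ a nontrivial $p$-group. We are also given an element $g$ generating $G/G_0$ and a nullset $N_0$ on $G_0/G_1$. Then $N$ is the smallest nullset containing the preimage of $N_0$ and the sets $\{1\}\times g^iG_0\times\epsilon G_i$ for $i\geq1$.
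\end{enumerate}
In (b), $\epsilon$ is the product of the given units. In the other cases it induces the given unit.
\end{Df}

\section{A ring of infinitesimals}\label{sec:ring}

In this section $D$ is infinite, and $\chi\colon D^\times\to G$ is a nontrivial character with trivial radical.

Let $E$ be a $|D|^+$-saturated elementary extension of $D$, in the language of rings with a predicate for each color. Then $\chi$ extends to $E$, with the same nullset. Definable sets may use parameters from $E$. We use saturation in the following form: if an intersection of at most $|D|$ definable sets lies in a union of at most $|D|$ definable sets, then finitely many sets on each side suffice.

For finite $A\subseteq D$ put
\[
U_A=\{u\in E\mid\chi(1+au)=1\text{ for all }a\in A\},
\]
and define
\[
I=\bigcap_AU_A,\qquad R=\{r\in E\mid\chi(1+r\eta)=1\text{ for all }\eta\in I\}.
\]
Each $U_A$ meets $D^\times$, by Lemma \ref{lm:turnwald}. From \eqref{eq:swap} we get first $DID\subseteq I$, and then $RI\cup IR\subseteq I$. In particular $R=\{r\mid rI\subseteq I\}$.

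\begin{Lm}\label{lm:perturb}
There is a finite set $A_0\ni1$ such that $\chi(1+u+\eta)=1$ for all $u\in U_{A_0}$ and $\eta\in I$.
\end{Lm}
\begin{proof}
For each element of $N(\chi)$ choose a solution of $x+y+z=0$ in $D^\times$ with these colors. Let $A_0$ consist of $1$ and the elements $-y^{-1}x$. The three elements
\[
x(1+u+\eta),\qquad y-xu,\qquad z-x\eta
\]
sum to zero, and the last two have colors $\chi(y)$ and $\chi(z)$. If $1+u+\eta=0$, then $b=\epsilon c$ for all $(a,b,c)\in N(\chi)$, contrary to Lemma \ref{lm:turnwald}(iii). So $\chi(1+u+\eta)$ lies in the radical, which is trivial.
\end{proof}

Put $A_1=A_0\cup(1-A_0)$, a set containing $0$ and $1$, and put $U=U_{A_1}$.

\begin{Lm}\label{lm:ring}
The set $R$ is a ring containing $D$, and $I$ is an ideal of $R$. Moreover $1+U\subseteq R^\times$ and $R=\bigcup_{c\in D^\times}Uc$.
\end{Lm}
\begin{proof}
By Lemma \ref{lm:perturb}, $I$ is an additive group, so $R$ is a ring containing $D$. The same lemma gives $(1+u)^{-1}\in R$ for $u\in U_{A_0}$. For $u\in U$, let $u'=-u(1+u)^{-1}$. Then
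\[
1+au'=(1+(1-a)u)(1+u)^{-1},
\]
so $u'\in U_{A_0}$ and $1+u=(1+u')^{-1}\in R$. Thus $I\subseteq U\subseteq R$ and $1+U\subseteq R^\times$. If $r\in R$, then $rI\subseteq U$, so $rU_A\subseteq U$ for some $A$ by saturation. Since $U_A$ meets $D^\times$, the last assertion follows.
\end{proof}

By saturation, for every definable $B\subseteq R$ and every $A$, there is $A'$ with
\begin{equation}\label{eq:top}
(U_{A'}-U_{A'})\cup BU_{A'}\cup U_{A'}B\subseteq U_A .
\end{equation}
Hence the images of the sets $U_A$ with $A\supseteq A_1$ are a basis at $0$ for a Hausdorff ring topology on $R/I$. In it, the image of any definable subset of $R$ is bounded.

\begin{Lm}\label{lm:units}
There are a finite set $\Phi\subseteq D$ and a definable set $B\subseteq R$ such that, for every $y\in E$, some $b\in\Phi\setminus\{y\}$ satisfies $(y-b)^{-1}\in B$.
\end{Lm}
\begin{proof}
Apply Lemma \ref{lm:gallai} to $A_1$ with $|G|+1$ colors, and color $a\in\Phi$ by $\chi(y-a)$. A monochromatic set $b+cA_1$ cannot have color $0$, and \eqref{eq:swap} gives $-(y-b)^{-1}c\in U$. Here $b\in\Phi$ and $c\in\Phi-\Phi$. Take for $B$ the union of the finitely many sets $-Uc^{-1}$.
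\end{proof}

\begin{Lm}\label{lm:semisimple}
The ring $R/I$ is a finite product of matrix rings over skew fields.
\end{Lm}
\begin{proof}
Let $J$ be the Jacobson radical of $R$. It contains $I$, by Lemma \ref{lm:ring}.

Suppose we could find vectors $m_b$, for $b\in\Phi$, in pairwise non-isomorphic simple left $R$-modules, with those in the same module independent over its endomorphism ring. The Jacobson density theorem would give $y\in R$ with $ym_b=bm_b$ for all $b$. Then no $y-b$ is a unit of $R$, contrary to Lemma \ref{lm:units}. So there are finitely many simple modules, each of finite dimension over its endomorphism ring, and $R/J$ is a finite product of matrix rings over skew fields.

It remains to show $J\subseteq I$. Lift the matrix units $e_{\alpha\beta}$ of each factor to $R$. An element $x\in R$ lies in $J$ exactly when none of the finitely many elements $e_{1\alpha}xe_{\beta1}+1-e_{11}$ is a unit of $R$. An element of $R$ is a non-unit exactly when it has no inverse in any of the sets $Uc$. Therefore $J\cap B$ is an intersection of at most $|D|$ definable sets.

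Let $0\ne j\in J$. For some $b\in\Phi$, the element $x=(j^{-1}-b)^{-1}=j(1-bj)^{-1}$ lies in $J\cap B$, and $j=x(1+bx)^{-1}$. Each of the definable maps $x\mapsto x(1+bx)^{-1}$ sends $J\cap B$ into $R=\bigcup Uc$. By saturation, $J$ lies in a finite union $B_1$ of sets $Uc$. Given $A$, by \eqref{eq:top} there is $\lambda\in D^\times$ with $B_1\lambda\subseteq U_A$. Then $J=J\lambda\subseteq U_A$, as required.
\end{proof}

\begin{Prop}\label{prop:decomp}
The conclusion of Theorem \ref{thm:main} holds for $\chi$ with V-topologies in place of places. Moreover $N(\chi_i)\neq G_i^3$ for each $i$.
\end{Prop}
\begin{proof}
Write $R/I=\prod M_{n_i}(\Delta_i)$. Each factor contains a copy of $D$, so each $\Delta_i$ is infinite. The restriction of $\chi$ to $R^\times$ factors through $\prod\GL_{n_i}(\Delta_i)$. It is therefore a product of homomorphisms $\phi_i$ on the factors, whose images commute with one another. These are continuous, since $\chi(1+U)=1$.

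Let $N_i$ be the set of values of $\phi_i$ on triples in $\GL_{n_i}(\Delta_i)$ with sum zero. A choice of such a triple in every factor lifts to a triple in $R^\times$ with sum zero. Hence
\begin{equation}\label{eq:sandwich}
N(\chi)\subseteq\prod N(\phi_i|_{D^\times})\subseteq\prod N_i\subseteq N(\chi).
\end{equation}

Suppose $n_i\ge2$. Then $\phi_i$ kills some elementary transvection, and so all of them, since they are conjugate. Thus $\phi_i$ factors through the Dieudonn\'e determinant. The matrices
\[
\begin{pmatrix}\alpha&\gamma\\0&1\end{pmatrix},\qquad
\begin{pmatrix}\beta&0\\1&1\end{pmatrix},\qquad
-\begin{pmatrix}\alpha+\beta&\gamma\\1&2\end{pmatrix}
\]
sum to zero, and their three determinants can be prescribed freely. The same holds in larger sizes, by adding diagonal blocks. So $N_i=(\operatorname{im}\phi_i)^3$. By \eqref{eq:sandwich} the image of $\phi_i$ lies in the radical, and $\phi_i$ is trivial.

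Suppose $n_i=1$. We show that the topology of $\Delta_i$ is a V-topology. Let $\pi\colon R\to\Delta_i$ be the projection, and let $e\in R$ lift the corresponding idempotent. If $C\subseteq R$ is definable, then $\{xe+1-e\mid x\in C,\ xe\notin U_A\}$ is a definable set of units of $R$, so its set of inverses has bounded image. Therefore
\begin{equation}\label{eq:annulus}
(\pi(C)\setminus W)^{-1}\text{ is bounded for every neighborhood $W$ of $0$ in $\Delta_i$.}
\end{equation}
Take $C=B\cup(1+\Phi B)$. By Lemma \ref{lm:units}, every $x\in\Delta_i$ has the form $pw^{-1}$, with $p,w\in\pi(C)$ and $p-bw=1$ for some $b\in\Phi$. There is a neighborhood $W_1$ of $0$ which never contains both $p$ and $w$. Given $W$, choose a neighborhood $W_2\subseteq W_1$ with $W_2(\pi(C)\setminus W_1)^{-1}\subseteq W$. If $x\notin W$, then $p\notin W_2$. So $x^{-1}=wp^{-1}$ lies in a bounded set depending only on $W$, by \eqref{eq:annulus}.

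The topology induced on $D$ is not discrete, since each $U_A$ meets $D^\times$. So it is a V-topology as well. Now restrict the $\phi_i$ to $D^\times$, multiply together those that belong to the same topology, and discard the trivial ones. The inclusions \eqref{eq:sandwich} persist, and give the decomposition. Finally, $N(\chi_i)=G_i^3$ would put $G_i$ in the radical.
\end{proof}

\section{From V-topologies to valuations}\label{sec:val}

This section is devoted to the following statement.

\begin{Prop}\label{prop:place}
Let $\psi\colon D^\times\to G$ be a nontrivial character which is continuous for a V-topology. If this topology is not a place, then $N(\psi)=G^3$.
\end{Prop}

We keep these hypotheses throughout the section and put $\Gamma=\ker\psi$. We will make $D^\times$ act on a line, much as the universal cover of $\mathrm{SL}_2(\R)$ acts on $\R$, and use the action to change one color of a triple at a time.

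Suppose that $M\ne D$ contains $0$ and satisfies $MW\subseteq M$ for some neighborhood $W$ of $0$. Then $M$ is bounded, since $M\setminus\{0\}\subseteq z(D\setminus W)^{-1}$ for any $z\notin M$. In particular a proper open subring is bounded, so its nonzero multiples form a basis at $0$. As the topology is not a place, we conclude:
\begin{equation}\label{eq:nototal}
\text{no proper open invariant subring of $D$ is total.}
\end{equation}

\begin{Lm}\label{lm:order}
There are a bounded open invariant subring $O$ and an element $d\notin O$ such that:
\begin{enumerate}[\upshape(i)]
\item $d^{-1}\in O$, $D=\bigcup_nd^nO$, and the conjugacy class of $d$ is bounded;
\item if $c\neq0$ and $x\notin cO$, then $xO\cap cO$ has infinite index in $xO$.
\end{enumerate}
\end{Lm}
\begin{proof}
For each neighborhood $W$ of $0$ there is another, $W'$, with
\begin{equation}\label{eq:uniform}
\psi(x+w)=\psi(x)\qquad(x\notin W,\ w\in W'),
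\end{equation}
because $(D\setminus W)^{-1}$ is bounded. For the same reason inversion is uniformly continuous off $W$. So the completion of $D$ is a skew field, and $\psi$ extends to it continuously. A non-discrete locally compact skew field is $\R$, $\mathbb C$, the real quaternions, or discretely valued \cite[Chapter I]{We}. The first and last cases give places, and the other two have connected multiplicative groups. Hence \emph{no neighborhood of $0$ in $D$ is totally bounded}.

The set $T=\{u\mid\psi(1+u)\ne\psi(u)\}$ is invariant. It is bounded, since $\psi(1+u^{-1})\neq1$ for its nonzero elements $u$. It has interior points, namely all sufficiently small $u\in D^\times\setminus\Gamma$. Therefore
\[
V=(T-T)\cup\bigl(D\setminus(T-T)\bigr)^{-1}
\]
is a bounded invariant symmetric neighborhood of $0$, which contains $x$ or $x^{-1}$ for every $x\ne0$. By \eqref{eq:nototal} it generates $D$ as a ring. In particular every conjugacy class is bounded.

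The set $O_0=\{x\mid xV\subseteq V\}$ is a bounded invariant neighborhood of $0$, closed under multiplication. Its additive span $O_1$ is a ring, and we claim $O_1\ne D$. Otherwise every neighborhood of $0$ generates $D$ additively. Choose $a,b\in D^\times$ of different colors, and a neighborhood $W_0$ of $0$ such that $\psi$ is constant on $a+W_0$ and on $b+W_0$. Given $W$, join $a$ to $b$ by a chain $a_0,\dots,a_n$ with steps in a symmetric $W'$ as in \eqref{eq:uniform}. For each $c\in W_0$, some $a_i+c$ must lie in $W$. So $W_0$ is totally bounded, a contradiction.

Choose $d$ with $V\subseteq dO_1$. Then $d^{-1}\in O_1$, and $\bigcup d^nO_1$ is a ring containing $V$, so it equals $D$. By Zorn's lemma there is an invariant subring $O\supseteq O_1$ maximal subject to $d\notin O$. It satisfies (i).

The elements $x$ for which $xO/(xO\cap O)$ is finite form an invariant subring containing $O$. This subring is not $D$, since $O$ is not totally bounded. So it equals $O$, and (ii) follows.
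\end{proof}

Since $xO=Ox$ for all $x$, the left and right $O$-submodules of $D$ coincide. We call them \emph{modules}. The next proof adapts the classical device of Chevalley and Lorenzen of adjoining either $y$ or $y^{-1}$.

\begin{Lm}\label{lm:chain}
There is a module $M\ne0,D$ such that the modules $xM$, for $x\in D^\times$, are totally ordered by inclusion.
\end{Lm}
\begin{proof}
Call a module $M$ \emph{safe} if, for all $n\geq0$ and $y_1,\dots,y_n\in D^\times$, there is a choice of signs with
\[
1\notin O[y_n^{\pm1}]\cdots O[y_1^{\pm1}]\,M .
\]
If $M$ is safe, then so is one of $O[y]M$ and $O[y^{-1}]M$. Indeed, if two sequences witnessed the contrary, then $y$ followed by both sequences would show that $M$ is not safe. A union of a chain of safe modules is safe. So a maximal safe module is stable under $y$ or $y^{-1}$ for each $y$, and it suffices to find one nonzero safe module.

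Choose $c_0$ with $(D\setminus d^{-1}O)^{-1}\subseteq c_0O$, and let $M_0=c_0^{-1}d^{-1}O$. Suppose $y_1,\dots,y_n$ show that $M_0$ is not safe. For a large $m$ put
\[
K_j^{\pm}=\sum_{0\le i\le m}y_j^{\pm i}O,\qquad K_j=K_j^++K_j^-,
\]
so that $1\in K_n^\pm\cdots K_1^\pm M_0$ for all choices of signs. By downward induction on $j$ we construct finite sets $\mathcal W_j$ of words with three properties:
\begin{itemize}
\item each word is a product of elements of $D^\times$ and of the symbols $\xi_{j+1}^{-1},\dots,\xi_n^{-1}$, each symbol occurring exactly once;
\item each word takes the value $1$ for some choice of nonzero $\xi_i\in K_i$;
\item $1\in\sum_{w\in\mathcal W_j}w(\xi)K_j^\pm\cdots K_1^\pm M_0$ for all signs and all nonzero $\xi_i\in K_i$.
\end{itemize}
Start with $\mathcal W_n=\{1\}$. Given $\mathcal W_j$, fix the first $j-1$ signs, and write $L=K_{j-1}^\pm\cdots K_1^\pm M_0$ and $y=y_j$. For $|i|\le m$, take the $j$th sign opposite to that of $i$ and multiply by $y^i$. This gives
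\[
y^i\in\sum_{w\in\mathcal W_j}y^iw(\xi)y^{-i}K_jL .
\]
The sum of the right-hand sides over $i$ is a module, so it contains every $\xi_j\in K_j$. We may therefore take for $\mathcal W_{j-1}$ the words $\xi_j^{-1}y^iwy^{-i}y^e$ with $w\in\mathcal W_j$ and $|i|,|e|\le m$. For the second property, set $\xi_j=y^e$.

For $w\in\mathcal W_0$, the inverse word $w^{-1}$ is a monomial of degree one in each $\xi_i$, and it takes a value outside $d^{-1}O$, namely $1$. We fix $\xi_1,\xi_2,\dots$ in turn, so that every $w^{-1}$ still takes such a value. At step $i$, fix for each $w$ values of the later variables for which this is possible. The $\xi_i$ that fail for $w$ then form a proper subgroup of $K_i$ of the form $K_i\cap cO$. It has infinite index, by Lemma \ref{lm:order}(ii). A group is never a finite union of subgroups of infinite index \cite{Ne}, so some $\xi_i$ works for all $w$.

In the end $w(\xi)\in c_0O$ for all $w\in\mathcal W_0$. Then $1\in c_0M_0=d^{-1}O$, which is false.
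\end{proof}

A \emph{linear continuum} is a densely ordered set in which nonempty bounded subsets have suprema. It is connected in its order topology. Given an action of $D^\times$ on a linear continuum $\Omega$ by order automorphisms, put $0p=-\infty$ and
\[
O'=\{x\mid xp\le p\ \ \forall p\},\qquad P=\{x\mid xp<p\ \ \forall p\},\qquad Q=\{x\mid xp<p\text{ for some }p\}.
\]
These sets are invariant. Call $h\in D^\times$ \emph{crossing} if both $h$ and $h^{-1}$ lie in $Q$. The construction of $\varphi$ below is the one used by Margulis and Ghys for groups acting on the circle \cite{Gh}.

\begin{Lm}\label{lm:action}
There is such an action with the following properties.
\begin{enumerate}[\upshape(i)]
\item $(x+y)p\le\max(xp,yp)$, with equality if $xp\ne yp$.
\item $O'$ is bounded, and $P$ is a neighborhood of $0$.
\item For every $p\in\Omega$ there is a crossing $h$ with $hp<p$.
\item If $x\in Q$ and $y\notin O'$, then $gxg^{-1}\in yP$ for some $g\in\Gamma$.
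\end{enumerate}
\end{Lm}
\begin{proof}
Let $D^\times$ act on the Dedekind completion of the chain $\{xM\}$ of Lemma \ref{lm:chain}. The inequality in (i) holds there. The case of equality follows, because $-1$ has finite order and so acts trivially. Elements of $O$ raise no point. Every orbit of $d$ is unbounded in both directions, since each $xM$ is bounded and open.

Each nonempty closed $D^\times$-stable set thus meets a fixed compact interval $[p,dp]$, so there is a minimal one. If it has an isolated point, it is isomorphic to $\Z$, and the elements raising none of its points form a ring contradicting \eqref{eq:nototal}. So it has no isolated point. Identifying the pairs of adjacent points gives a linear continuum $\Omega$ in which all orbits are dense. Property (i) persists. Property (ii) holds because $O'$ is a proper subring containing $O$, and $d^{-1}O\subseteq P$.

The orbits of $\Gamma$ are dense too. Indeed, $\Gamma$ contains a power of $d$, so there is a minimal nonempty closed $\Gamma$-stable set. Its finitely many translates are disjoint and cover the connected space $\Omega$, so it is all of $\Omega$.

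Call $[p,q]$ \emph{contractible} if $\Gamma$ can move it into every nonempty open interval. This notion is preserved by $D^\times$. By \eqref{eq:nototal} the ring $O'$ is not total, so there is a crossing element $h$. Its conjugates give (iii). Replacing $h$ by a power, assume $h\in\Gamma$. It has a fixed point, by connectedness. If $hp\ne p$, the iterates of $h$ or of $h^{-1}$ therefore shrink the interval between $p$ and $hp$ to a point. Since $\Gamma$-orbits are dense, this interval is contractible.

Define
\[
\varphi(p)=\sup\{q\ge p\mid[p,q]\text{ is contractible}\}.
\]
To see that the supremum exists, take an open interval $J$ lying below $dJ$. If $g[p,q]\subseteq J$, then $q<g^{-1}dgp$, and the conjugacy class of $d$ is bounded.

The map $\varphi$ is monotone, is not constant, and commutes with $D^\times$. The set where it is locally constant, and the interior of the complement of its image, are proper open $D^\times$-stable sets. So both are empty, and $\varphi$ is an order automorphism. Its fixed set is a proper closed $D^\times$-stable set, and is empty as well.

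For (iv), choose $p_1<p_2$ with $xp_2<p_1$, and $q_1<q_2$ with $yq_1>q_2$. Take $p_1$ close enough to $p_2$ that $p_0=\varphi^{-1}(p_2)<p_1$. Then $[p_0,p_1]$ is contractible, so some $g\in\Gamma$ moves it into $(q_1,q_2)$. For $r\in[gp_0,gp_2]$ we get
\[
gxg^{-1}r\le gxp_2<gp_1<q_2<yq_1<yr .
\]
The translates of $[gp_0,gp_2]$ by the powers of $\varphi$ cover $\Omega$. So $gxg^{-1}r<yr$ for all $r$.
\end{proof}

Fix this action, and put
\[
\Theta=\{\theta\in P\mid\psi(1+\theta O')=\{1\}\}.
\]
This set is invariant, is stable under multiplication by $O'$, and has nonzero elements by Lemma \ref{lm:action}(ii). Write $Q\Theta$ for the set of products. It is contained in $Q$, so it does not contain $-1$.

\begin{Lm}\label{lm:fragment}
The character $\psi$ is nontrivial on $1+Q\Theta$.
\end{Lm}
\begin{proof}
Let $H$ be the normal subgroup generated by the crossing elements. Taking $x=y$ crossing in Lemma \ref{lm:action}(iv) shows that $H$ meets $P$. So the orbits of $H$ are unbounded in both directions.

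We first show $H=D^\times$. Suppose that no element of a coset $zH$ has a fixed point. Then each of its elements lies in $P$ or in $P^{-1}$. Right multiplication by a crossing element, which has a fixed point, does not change which case occurs. So $zH$ lies entirely in $P$ or entirely in $P^{-1}$, contrary to the unboundedness of the orbits.

It thus suffices to show that an element $u$ with a fixed point $p$ lies in $H$. If $u$ is not crossing, we may assume $u\in O'$ after inverting it. Take a crossing $h$ with $hp<p$. Then $u^{-1}h$ is crossing, so $u\in H$.

Now suppose $\psi(1+Q\Theta)=\{1\}$. If $Q\Theta\subseteq P$, then $Q\Theta\subseteq\Theta$. So $\Theta$ is stable under $H=D^\times$, which is absurd. Hence $u\theta p\ge p$ for some $u\in Q$, $\theta\in\Theta$ and $p\in\Omega$. By Lemma \ref{lm:action}(iv) we have $u\in hP$ for some crossing $h$. Then $y=h\theta$ lies in $Q\Theta$ and satisfies $yp>p$.

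By Lemma \ref{lm:action}(iv) again, every element of $Q$ has a conjugate in $yP\subseteq Q\Theta$. So $\psi(1+Q)=\{1\}$. Every crossing element $h=(1+h)(1+h^{-1})^{-1}$ then lies in $\Gamma$. Thus $\psi$ is trivial, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:place}]
Let $N^*\subseteq N(\psi)$ be the set of colors of the solutions of $x+y+z=0$ in which $y^{-1}z$ is crossing. It is nonempty and stable under multiplication by $G$. We show $N^*=G^3$.

Take such a solution, and let $s=\psi(1+u\theta)$ with $u\in Q$ and $\theta\in\Theta$. By Lemma \ref{lm:action}(iv) there is $g\in\Gamma$ with $gu\theta g^{-1}=y^{-1}z\theta'$ for some $\theta'\in\Theta$. Put
\[
y'=y+z\theta'=y\,g(1+u\theta)g^{-1},\qquad z'=z(1-\theta').
\]
Then $x+y'+z'=0$, $\psi(y')=\psi(y)s$ and $\psi(z')=\psi(z)$. By Lemma \ref{lm:action}(i), $z'$ acts as $z$ does. Also $yp>zp$ implies $y'p>z'p$, and $yp<zp$ implies $y'p<z'p$. So $y'^{-1}z'$ is crossing.

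Let $Z$ be the subgroup generated by $\psi(1+Q\Theta)$. It is normal, and it is nontrivial by Lemma \ref{lm:fragment}. We have shown that $N^*$ is stable under $Z$ in the second coordinate. By symmetry and scaling it is stable under $Z^3$. Lemma \ref{lm:action} remains valid for the character $D^\times\to G/Z$ with the same action, so induction on $|G|$ completes the proof.
\end{proof}

\section{Proofs of results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:congruence}]
If $S=G$, take $r=0$. Otherwise Proposition \ref{prop:decomp} applies to $\bar\chi$, by Lemma \ref{lm:radical}. Its V-topologies are places, by Proposition \ref{prop:place}. In the corollary $N(\chi)\ne G^3$, so $S\neq G$, and $\ker\bar\chi$ is the required subgroup.
\end{proof}

For Theorem \ref{thm:structure} we need to compute the nullset at a valuation whose completion is not locally compact.

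\begin{Lm}\label{lm:wild}
Let $\chi$ be continuous for a valuation $v\colon D^\times\to\R$, with ring $O$, maximal ideal $\m$ and residue skew field $k$. Put $G_0=\chi(O^\times)$ and $G_1=\chi(1+\m)$, and suppose $G_1\ne1$.
\begin{enumerate}[\upshape(i)]
\item If $v(D^\times)=\Z$ and $k$ is infinite, then $N(\chi)$ is a ramified extension of the nullset of the induced character $k^\times\to G_0/G_1$.
\item If $v(D^\times)$ is dense, then $G_1$ lies in the radical.
\end{enumerate}
\end{Lm}
\begin{proof}
Up to permutation and scaling, a triple with sum zero is $(1,t,-1-t)$ with $v(t)\ge0=v(1+t)$. Put $a_t=(1+t)^{-1}t$, so that $v(a_t-a_{t'})=v(t-t')$. Replacing $t$ by $t(1+x)$ multiplies the pair
\[
\kappa(t)=(\chi(t),\chi(1+t))
\]
on the right by $(\chi(1+x),\chi(1+a_tx))$.

(i) Let $G_j=\chi(1+\m^j)$ for $j\geq1$, and let $g$ be the color of a uniformizer $\pi$. The map $x\mapsto\chi(1+x)$ induces a surjective homomorphism $\lambda_j\colon\m^j/\m^{j+1}\to G_j/G_{j+1}$. Hence $k$ has some characteristic $p>0$, and $G_1$ is a $p$-group.

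Fix $i=v(t)$. Call the class of $t$ modulo $\m^{i+1}$ \emph{good} if $x\mapsto(\lambda_j(x),\lambda_{i+j}(a_tx))$ is surjective for all $j\ge1$. If it is not good, there is an identity $\alpha\lambda_j(x)=\beta\lambda_{i+j}(a_tx)$, for complex characters $\alpha,\beta$ of the finite abelian groups involved, with $\beta\ne1$. Two different classes cannot satisfy the same identity, since their difference would give $\beta\lambda_{i+j}=1$. So all but finitely many classes are good. On a good class, successive corrections with $j=1,2,\dots$ show that $\kappa$ takes every value in $\kappa(t)(G_1\times G_{i+1})$.

It remains to see that each required value of $\kappa$ modulo $G_1\times G_{i+1}$ is taken on infinitely many classes. For $i=0$, apply Lemma \ref{lm:turnwald}(i) in $k$ to the residues of $t^{-1}$ and $(1+t)^{-1}$, and replace $t$ by $t+u$. For $i\geq1$, write $t=\pi^ic$, and apply Lemma \ref{lm:turnwald}(ii) in $k$ to a finite set $A$ with $\lambda_i(\pi^iA)=G_i/G_{i+1}$. This shows that every value in $g^iG_0/G_1\times G_i/G_{i+1}$ occurs infinitely often.

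(ii) The groups $\chi(\{1+x\mid v(x)\ge\gamma\})$, for $\gamma>0$, change at finitely many positive real numbers $c_1<\dots<c_m$. Let $G_1=H_1\supset\dots\supset H_{m+1}=1$ be their values on the complementary open intervals. Choose $\delta>0$ with $3\delta$ smaller than $c_1$ and than all the gaps $c_{l+1}-c_l$.

On $\mathfrak a_l=\{x\mid v(x)\ge c_l-\delta\}$, the map $x\mapsto\chi(1+x)$ induces a homomorphism $\lambda_l$ to $H_l/H_{l+1}$. It is surjective on $b\mathfrak a_l$ whenever $0\le v(b)<\delta$. As in (i), the maps $x\mapsto(\lambda_l(x),\lambda_l(a_tx))$ are therefore all surjective, unless $t$ lies in one of finitely many balls $v(t-t_0)\ge\delta$. Corrections with $x\in\mathfrak a_l$ keep $t$ outside these balls. So for $t$ outside them, $\kappa$ takes every value in $\kappa(t)(G_1\times G_1)$.

If $v(t)=0$, we can leave the balls without changing the residue of $t$, because the value group is dense. If $v(t)>0$, we can leave them without changing $\chi(t)$, because the elements of that color take infinitely many values in $(0,\delta)$. In both cases $\kappa(t)$ is unchanged modulo $G_1\times G_1$. Hence $N(\chi)$ is stable under $G_1^3$.
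\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
We use induction on $|N(\chi)|$, and may assume that $D$ is infinite and $G\ne1$.

Call a total subring $O$ \emph{tame} if $\chi(1+\m)=1$, where $\m$ is its maximal ideal. By Zorn's lemma there is a minimal tame subring $O$, possibly $D$ itself. We claim that $G_0=\chi(O^\times)$ is normal. This is clear if $O$ is invariant. Otherwise $O$ has a conjugate $O^*$ which is tame and incomparable with it. Take $a\in O\setminus O^*$ and $b\in O^*\setminus O$. Then $h=ab^{-1}$ satisfies $h\in\m$ and $h^{-1}\in\m^*$. Any such element has color $\chi(1+h)\chi(1+h^{-1})^{-1}=1$. For $u\in O^\times$, one of $uh$ and $u^{-1}h$ is again such an element. So $G_0=1$, which proves the claim.

Let $\chi_0\colon k^\times\to G_0$ be the induced character of the residue skew field. Every triple with sum zero can be permuted and scaled to $(1,t,-1-t)$ with $t\in O$. Its colors lie in $\Deg(G)$ if $t$ or $1+t$ is in $\m$, and in $N(\chi_0)$ otherwise. Conversely, residue triples lift, and Lemma \ref{lm:turnwald}(iii) holds. So $N(\chi)$ is a tame extension of $N(\chi_0)$. If the two differ, or if $k$ is finite, we are done. Otherwise replace $D$ by $k$. By the minimality of $O$, we may now assume that $D$ has no proper tame subring.

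If the radical is nontrivial, then $N(\chi)$ is an inflation of a smaller nullset. Suppose it is trivial, and apply Theorem \ref{thm:main}. If $r\ge2$, each $N(\chi_i)$ is smaller than $N(\chi)$. Indeed, if $|N(\chi_1)|=|N(\chi)|$, then $N(\chi)=N(\chi_1)n_2\cdots n_r$ for all choices of $n_j\in N(\chi_j)$. Letting $n_2$ vary in $\Deg(G_2)$ would put $G_2$ in the radical. So induction applies when $r\geq2$.

Suppose $r=1$. A real place gives a basic quotient, so let $\chi$ be continuous for a valuation $v$. Choose a positive value $\gamma$ such that $\chi(1+x)=1$ whenever $v(x)\ge\gamma$. A proper convex subgroup of the value group containing $\gamma$ would define a proper tame subring. So the largest convex subgroup avoiding $\gamma$ is the largest proper convex subgroup. It is normal, and the quotient embeds in $\R$ by H\"older's theorem. We may thus take $v$ to be real-valued, and $\chi(1+\m)\ne1$ since its ring is not tame.

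By Lemma \ref{lm:wild}(ii), $v$ is discrete. If the residue skew field is infinite, we conclude by Lemma \ref{lm:wild}(i) and induction. If it is finite, the completion is locally compact, and so is a finite-dimensional division algebra over a local field \cite[Chapter I]{We}. It has the same nullset as $D$, and the quotient is basic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:simple}]
Basic quotients have solvable groups. The groups in question have trivial center, no nontrivial normal $p$-subgroup, and no two nontrivial commuting normal subgroups. So only tame extensions can produce a new nullset on them. Their nontrivial normal subgroups are again groups of the stated kind. By induction on the construction, $N=\Deg(G)$ with $\epsilon=1$, and this is the stated addition.

For existence, write $G$ as a quotient of a free group, order that group, and form its Mal'cev--Neumann skew field of power series over $\F_2$. Sending a series to the image in $G$ of its leading term is a character with nullset $\Deg(G)$.
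\end{proof}

For the last theorem we use the theory of rigid elements, due to Ware and Arason--Elman--Jacob.

\begin{Thm}[{\cite{AEJ}; see \cite[Theorem 2.2.7]{EP}}]\label{thm:rigid}
Let $F$ be a field and $T\subseteq F^\times$ a subgroup containing $-1$. If $1+x\in T\cup xT$ for all $x\in F^\times\setminus T$, then $F$ has a valuation ring $O$ such that $T$ has index at most $2$ in $O^\times T$.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{thm:example}]
The quaternion algebra is the skew field $D$ of Laurent series over $\F_{16}$ in a variable $\varpi$, where $\varpi a=a^4\varpi$ and $t=\varpi^2$. Write the reduced norm of $x\in D^\times$ as $\Nrd x=t^iu(1+ct+\cdots)$, and define
\[
\chi(x)=(\nu(x),\tau(x),\omega(x))=(i\bmod5,\ u,\ c)\in\Z/5\times\F_4^\times\times\F_4 .
\]
Here $i$ is the order of $x$ in $\varpi$. The reduced norm is surjective, so $\chi$ is a character onto an abelian group of order $60$.

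If $\nu(x)\ne0$, then $\nu(1+x)\in\{0,\nu(x)\}$. Call $x$ \emph{small} if $\nu(x)\ne0=\nu(1+x)$. Small elements have positive order. From $\Nrd(1+x)=1+\Trd x+\Nrd x$ we read off the following facts about small $x$.
\begin{enumerate}[(A)]
\item $\tau(1+x)=1$, and $\omega(1+x)=0$ unless $\nu(x)\in\{1,2\}$.
\item The pair $(\nu(x),\omega(1+x))$ takes every value in $\{1,2\}\times\F_4$.
\item If $\nu(x)=2$, then $\tau(x)\ne\omega(1+x)^2$.
\end{enumerate}
For (B), use $x=\varpi+at$ and $x=at$. For (C), we may suppose $c=\omega(1+x)\neq0$. Then $x=at+\cdots$ with $a+a^4=c$ and $a^5=\tau(x)$. So $a\notin\F_4$, and $X^2+cX+\tau(x)$ is irreducible over $\F_4$. But $X^2+cX+c^2$ splits.

All these facts concern only the pairs $(\chi(x),\chi(1+x))$. If the hyperfield were a quotient of a field $F$, they would hold for a character $(\nu,\tau,\omega)$ of $F$. We derive a contradiction in three steps.

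\emph{The valuation.} Since $5$ is odd, Theorem \ref{thm:rigid} gives a valuation $v$ on $F$ with $\nu=\bar\nu\circ v$ for some homomorphism $\bar\nu$. After coarsening, $\bar\nu$ vanishes on no nontrivial convex subgroup. It then vanishes identically on no interval $(0,\gamma]$. An element $x$ with $\nu(x)\ne0$ is small exactly when $v(x)>0$. Let
\[
\Sigma=\{v(x)\mid v(x)>0,\ \omega(1+x)\ne0\}.
\]
This is an initial segment of the positive values. Indeed, if $0<v(y)<v(x)$ and $\omega(1+x)\neq0$, then $(1+x)(1+y)=1+y'$ with $v(y')=v(y)$, and $\omega$ cannot vanish on both $1+y$ and $1+y'$.

By (A), $\bar\nu$ lifts on $\Sigma$ to a function $n\colon\Sigma\to\{0,1,2\}$. Since $2+2<5$, we have $n(\gamma+\gamma')=n(\gamma)+n(\gamma')$ whenever $\gamma,\gamma'>0$ and $\gamma+\gamma'\in\Sigma$. So $n$ is monotone, hence never zero, hence strictly increasing. By (B), $\Sigma=\{\gamma,2\gamma\}$, where $\gamma$ is the least positive value. Choose $\pi\in F$ with $v(\pi)=\gamma$, and let $k$ be the residue field.

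\emph{The residue field is finite.} Every principal unit is a quotient of two elements $1+x$ with $v(x)=\gamma$, or is itself such an element. So by (A), $\tau$ induces a homomorphism on $k^\times$. The formula $\lambda(a)=\omega(1+a\pi^2)$ defines an additive map $k\to\F_4$, which is surjective by (B). In particular $k$ has characteristic $2$. By (C),
\[
\tau(\pi)^2\tau(a)\ne\lambda(a)^2\qquad(a\in k^\times).
\]
If $k$ were infinite, Lemma \ref{lm:turnwald}(ii) would give a subset of $k^\times$ on which $\tau$ is constant and $\lambda$ takes all values. This contradicts the inequality, so $k$ is finite.

\emph{Squares.} The map $\omega$ vanishes on squares, and
\[
(1+a\pi)^2=1+(a^2+\beta a)\pi^2,\qquad\beta=2/\pi ,
\]
where $v(\beta)\ge0$. So $\lambda$ vanishes on the image of the additive map $a\mapsto a^2+\beta a$ of $k$. This map has a kernel of order at most $2$, so its image has index at most $2$ in the finite field $k$. Hence $\lambda$ cannot map onto $\F_4$.
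\end{proof}

\section{Beyond the structure theorem}\label{sec:beyond}

For a given skew field, the proof of Theorem \ref{thm:structure} computes the quotient exactly. We have not proved a converse, and we do not claim that the four operations always return quotients. In a ramified extension, the filtration must be compatible with $p$th powers, as the proof of Theorem \ref{thm:example} illustrates. On a non-abelian group there is a second issue: the conjugation action of $G$ on $G_0$ has to come from automorphisms of a residue skew field.

\begin{Ques}
Which sequences of the operations in Definition \ref{df:operations} are realized by skew fields? In particular, is there an algorithm deciding whether a finite skew hyperfield is a quotient?
\end{Ques}

\begin{thebibliography}{AEJ}
\bibitem[AEJ]{AEJ} J.~K. Arason, R. Elman and B. Jacob, \emph{Rigid elements, valuations, and realization of Witt rings}, J. Algebra 110 (1987).
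\bibitem[BJ]{BJ} M. Baker and T. Jin, \emph{On the structure of hyperfields obtained as quotients of fields}, Proc. Amer. Math. Soc. 149 (2021).
\bibitem[BS]{BS} V. Bergelson and D.~B. Shapiro, \emph{Multiplicative subgroups of finite index in a ring}, Proc. Amer. Math. Soc. 116 (1992).
\bibitem[BD]{BD} H.~H. Brungs and N.~I. Dubrovin, \emph{A classification and examples of rank one chain domains}, Trans. Amer. Math. Soc. 355 (2003).
\bibitem[ERS]{ERS} I. Efrat, A.~S. Rapinchuk and Y. Segev, \emph{On graphs and valuations}, arXiv:1401.8213.
\bibitem[EP]{EP} A.~J. Engler and A. Prestel, \emph{Valued Fields}, Springer, 2005.
\bibitem[Gh]{Gh} \'E. Ghys, \emph{Groups acting on the circle}, Enseign. Math. 47 (2001).
\bibitem[HJ]{HJ} A.~W. Hales and R.~I. Jewett, \emph{Regularity and positional games}, Trans. Amer. Math. Soc. 106 (1963).
\bibitem[Jo]{Jo} W. Johnson, \emph{Dp-finite fields V: topological fields of finite weight}, arXiv:2004.14732.
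\bibitem[KD]{KD} H.-J. Kowalsky and H. D\"urbaum, \emph{Arithmetische Kennzeichnung von K\"orpertopologien}, J. Reine Angew. Math. 191 (1953).
\bibitem[Kr]{Kr} M. Krasner, \emph{A class of hyperrings and hyperfields}, Internat. J. Math. Math. Sci. 6 (1983).
\bibitem[LL]{LL} T. Le and C. Lowen, \emph{On the asymptotic behavior of finite hyperfields}, arXiv:2603.19205.
\bibitem[Ma]{Ma} C.~G. Massouros, \emph{Methods of constructing hyperfields}, Internat. J. Math. Math. Sci. 8 (1985).
\bibitem[Ne]{Ne} B.~H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. 29 (1954).
\bibitem[Ps]{Ps} P. Pstr\k{a}gowski, \emph{The Elementary Type Conjecture is true}, arXiv:2612.34634.
\bibitem[RS]{RS} A.~S. Rapinchuk and Y. Segev, \emph{Valuation-like maps and the congruence subgroup property}, Invent. Math. 144 (2001).
\bibitem[RSS]{RSS} A.~S. Rapinchuk, Y. Segev and G.~M. Seitz, \emph{Finite quotients of the multiplicative group of a finite dimensional division algebra are solvable}, J. Amer. Math. Soc. 15 (2002).
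\bibitem[Tu]{Tu} G. Turnwald, \emph{Multiplicative subgroups of finite index in a division ring}, Proc. Amer. Math. Soc. 120 (1994).
\bibitem[We]{We} A. Weil, \emph{Basic Number Theory}, Springer, 1967.
\end{thebibliography}

\end{document}
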